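\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\fd}{\mathsf{fd}}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cq}{{\mathcal Q}}
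\newcommand{\cR}{{\mathcal R}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\oc}{\overline{\cc}}
\newcommand{\oa}{\overline{\ca}}

\begin{document}

\title{Truncation, freezing and the Higgs construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that the Higgs category of a $(d+1)$-Calabi--Yau quadruple is a stably $d$-Calabi--Yau Frobenius extriangulated category with a $d$-cluster-tilting subcategory, and that the Higgs construction turns silting reduction into Calabi--Yau reduction. We give short self-contained proofs of both theorems, under weaker hypotheses. The first comes from one exact sequence for morphisms in the relative cluster category, together with a fundamental domain which can be placed in $d$ positions. The second comes from applying the first to a quadruple with more frozen objects.
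\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the Calabi--Yau triangulated categories of cluster theory are Verdier quotients, constructed by Amiot \cite{Am} and Guo \cite{Guo} following Keller. Iyama--Yang \cite{IY18} axiomatized this construction by Calabi--Yau triples and compared it with silting reduction and with the Calabi--Yau reduction of \cite{IYo}. In the presence of frozen variables, the corresponding role is played by the Higgs categories of \cite{Wu23,KW}. Wu \cite{Wu} unified the two settings by means of Calabi--Yau quadruples. The purpose of this paper is to give a simpler proof of the main results of \cite{Wu}.

Let $(\ct,\ct^{\fd},\cm,\cp)$ be a $(d+1)$-Calabi--Yau quadruple (see Definition~\ref{Def:quadruple}). Put $\cu=\ct/\thick\cp$ and $\cc=\ct/\ct^{\fd}$, and let $\cu^{\fd}$ be the image of $\ct^{\fd}$ in $\cu$. The Higgs category is
\[
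\ch=\{X\in\cc\mid \cc(\cp,X[>0])=0=\cc(X,\cp[>0])\}.
\]
The main theorem, \cite[Theorem 3.25]{Wu}, has three parts: $\ch$ is a Krull--Schmidt Frobenius extriangulated category with projective-injectives $\cp$; the subcategory $\cm$ is $d$-cluster-tilting in $\ch$; and $\ch/[\cp]$ is triangle equivalent to $\cu/\cu^{\fd}$, which is $d$-Calabi--Yau. This is Theorem~\ref{Thm:main} below.

The proof in \cite{Wu} constructs a second $t$-structure on $\ct$, computes with roofs, and lifts towers of triangles from $\cu$ to $\ct$. It rests on the theorems of \cite{IY18} on silting reduction and Calabi--Yau triples, and it refers to arguments of \cite{KW} for the stable category and the cluster-tilting property. The later treatment of Fan--Wu \cite[Appendix A]{FW}, which allows a Serre functor other than a shift, builds on \cite{IY18,IY20}. For $\cp=0$, see also \cite{IY20} and, in the dg setting, Tomonaga \cite{To}.

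We use none of these theorems. Our proof has two steps. First, truncating $X$ further and further gives an exact sequence
\[
D\cu(Y,X[d+1])\to\ct(X,Y)\to\cc(X,Y)\to D\cu(Y,X[d])\to\ct(X[-1],Y),
\]
see Proposition~\ref{Prop:sequence}. Both the full faithfulness of the fundamental domain and the Calabi--Yau property can be read off from it. Second, for \emph{each} $0\leqslant a\leqslant d-1$, every object of $\ch$ has a representative in $\cm[-a]*\cdots*\cm[d-1-a]$, see Proposition~\ref{Prop:window}. The two extreme values of $a$ supply right and left $\cm$-approximations, and with them the cluster-tilting and Frobenius properties.

Now let $\cq$ be a functorially finite subcategory of $\cm$. By \cite[Theorem 4.7]{Wu}, the Calabi--Yau reduction $\ch'_{\cq}/[\cq]$ of $\ch$ is equivalent to the Higgs category $\ch_{\cq}$ of the silting reduction of the quadruple. There the equivalence is built from truncation functors, and its exactness has to be checked. We instead \emph{freeze} $\cq$: we keep $\ct$, enlarge $\cp$ by $\cq$ and shrink $\ct^{\fd}$ accordingly. The result is again a quadruple (Proposition~\ref{Prop:freezing}). Its relative cluster category $\cc^{\sharp}$ maps by quotient functors to both $\cc$ and the reduced relative cluster category $\cc_{\cq}$. Its Higgs category $\ch^{\sharp}$ fits into the following diagram, see Theorem~\ref{Thm:reduction}.
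\[
\begin{tikzcd}[column sep=large]
\cc&\cc^{\sharp}\ar[l]\ar[r]&\cc_{\cq}\\
\ch'_{\cq}\ar[u,hook]&\ch^{\sharp}\ar[u,hook]\ar[l,"\sim"']\ar[r]&\ch^{\sharp}/[\cq]\simeq\ch_{\cq}\ar[u,hook]
\end{tikzcd}
\]
The lower functors are restrictions of triangle functors, so they are exact, and they lift to dg enhancements (Corollary~\ref{Cor:dg}).

Several ingredients have precedents. Lemma~\ref{Lem:quotient} is a one-sided form of \cite[Lemma 3.4]{IY18}. Lemma~\ref{Lem:shorten} follows the idea of \cite[Proposition 4.12]{IY18} and \cite[Proposition 3.8]{Wu}, with a direct proof. Computing morphisms in the quotient by truncation goes back to \cite{Am}, and our exact sequence is an elementary counterpart of the description of morphisms in Rabinowitz Fukaya categories, cf.\ \cite{GGV,BJK}. Freezing is modelled on the operation on ice quivers, and for $d=2$ Faber--Marsh--Pressland \cite{FMP} already view reduction as making $\cq$ projective-injective. We include proofs of everything we need, apart from the standard facts recalled in Section~\ref{Sec:prelim} and, for the dg corollary, Chen's embedding theorem \cite{Chen}.

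\section{Preliminaries}\label{Sec:prelim}

We fix a field $k$ and write $D$ for the $k$-dual. Categories are $k$-linear, subcategories are full and closed under isomorphisms, and $\ca(X,Y)$ denotes a morphism space. We write $[\cR]$ for the ideal of morphisms factoring through $\add\cR$. An additive quotient of a Krull--Schmidt category is Krull--Schmidt, hence idempotent complete. The essential image of an idempotent complete category under a fully faithful additive functor is closed under direct summands.

Let $\cn$ be a triangulated subcategory of a triangulated category $\ca$. A morphism vanishes in $\ca/\cn$ if and only if it factors through $\cn$. The map $\ca(X,Y)\to(\ca/\cn)(X,Y)$ is bijective if $\ca(X,\cn)=0$ or $\ca(\cn,Y)=0$. See \cite{Ne}.

We use the following from \cite{NP}. An extension-closed subcategory of $\ca$ is extriangulated, with $\mathbb E(X,Y)=\ca(X,Y[1])$ and conflations given by triangles. The additive quotient of an extriangulated category by projective-injective objects is extriangulated, with the same extension groups and the induced conflations. The stable category of a Frobenius extriangulated category is triangulated by Happel's construction. An exact functor is an equivalence of extriangulated categories if it is an equivalence and is bijective on extension groups.

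\subsection{Silting reductions}

A subcategory $\cm$ of $\ca$ is \emph{presilting} if $\ca(\cm,\cm[>0])=0$, and \emph{silting} if moreover $\thick\cm=\ca$. For $\cm=\add\cm$ silting, put
\[
\ca_{\leqslant n}=\{X\mid\ca(\cm,X[>n])=0\},\qquad
\ca_{\geqslant n}=\{X\mid\ca(X,\cm[>-n])=0\}.
\]

\begin{Prop}[{\cite[Proposition 2.8]{IY18}}]\label{Prop:cot}
These subcategories form a bounded co-$t$-structure: $\ca(\ca_{\geqslant n+1},\ca_{\leqslant n})=0$, $\ca=\ca_{\geqslant n+1}*\ca_{\leqslant n}$, and each object lies in $\ca_{\geqslant-n}\cap\ca_{\leqslant n}$ for $n\gg0$. For $m\leqslant n$ we have
\[
\ca_{\geqslant m}\cap\ca_{\leqslant n}=\cm[-n]*\cm[1-n]*\cdots*\cm[-m].
\]
\end{Prop}

In particular, objects of $\ca_{\leqslant0}=\cm*\ca_{\leqslant-1}$ have right $\cm$-approximations, and objects of $\ca_{\geqslant0}=\ca_{\geqslant1}*\cm$ have left $\cm$-approximations.

\begin{Lem}\label{Lem:quotient}
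Let $\cR$ be presilting in $\ca$, and suppose that $\ca(X,\cR[>0])=0=\ca(\cR,Y[>0])$. Then the quotient functor induces isomorphisms
\[
\ca(X,Y)/[\cR]\iso(\ca/\thick\cR)(X,Y),\qquad
\ca(X,Y[i])\iso(\ca/\thick\cR)(X,Y[i])\quad(i>0).
\]
\end{Lem}

\begin{proof}
Apply Proposition~\ref{Prop:cot} to $\cn=\thick\cR$ and its silting subcategory $\add\cR$. We have $\ca(X,\cn_{\leqslant-1})=0=\ca(\cn_{\geqslant1},Y)$. So any morphism from $X$ to an object of $\cn$ factors through some $N'\in\cn_{\geqslant0}$.

Consider a fraction $s^{-1}f$, given by $f\colon X\to Y'$ and a triangle $Y\xrightarrow{s}Y'\xrightarrow{t}N\to Y[1]$ with $N\in\cn$. Factor $tf$ as $X\to N'\to N$. Since $\ca(N',Y[1])=0$, the map $N'\to N$ lifts to $Y'$. Subtracting the composite $X\to N'\to Y'$ from $f$ does not change the fraction and makes $tf=0$. Then $f=sh$ for some $h$, and $s^{-1}f=h$.

If $h\colon X\to Y$ vanishes in the quotient, it factors through some $N'\in\cn_{\geqslant0}=\cn_{\geqslant1}*\add\cR$, and hence through $\add\cR$. This proves the first isomorphism. For the second, apply the first to $Y[i]$ and use $\ca(\cR,Y[i])=0$.
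\end{proof}

Thus, if $\cm$ is silting and Krull--Schmidt and $\cR\subseteq\cm$, the essential image of $\cm$ in $\ca/\thick\cR$ is silting, equivalent to $\cm/[\cR]$, and closed under summands. We denote it again by $\cm$.

\subsection{Dualizing varieties}

A Hom-finite Krull--Schmidt category $\cn$ is \emph{dualizing} if $D$ exchanges finitely presented left and right $\cn$-modules.

\begin{Lem}[{cf.\ \cite[Proposition 5.7]{IY18}}]\label{Lem:dualizing}
If $\cn$ is dualizing and $\cR=\add\cR$ is functorially finite in $\cn$, then $\cn/[\cR]$ is dualizing.
\end{Lem}

\begin{proof}
The $\cR$-approximations show that representable left and right $\cn/[\cR]$-modules are finitely presented over $\cn$. Hence an $\cn/[\cR]$-module is finitely presented if and only if it is so over $\cn$.
\end{proof}

\section{Relative cluster categories and Higgs categories}

Let $d\geqslant1$. Let $\ct$ be a triangulated category, $\ct^{\fd}$ a triangulated subcategory, $\cm=\add\cm$ a silting subcategory, and $\cp=\add\cp$ a subcategory of $\cm$. Put $\cu=\ct/\thick\cp$ and let $\cu^{\fd}$ be the essential image of $\ct^{\fd}$. We identify the objects of $\ct$ with those of its Verdier quotients.

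\begin{Def}\label{Def:quadruple}
We call $(\ct,\ct^{\fd},\cm,\cp)$ a \emph{$(d+1)$-Calabi--Yau quadruple} if:
\begin{itemize}
\item[(CY1)] $\ct$ is Krull--Schmidt, $\cu$ is Hom-finite, and $\cp$ is functorially finite in $\cm$.
\item[(CY2)] $\ct(\thick\cp,\ct^{\fd})=0$.
\item[(CY3)] $D\ct(S,Y)\simeq\ct(Y,S[d+1])$, naturally in $S\in\ct^{\fd}$ and $Y\in\ct$.
\item[(CY4)] $\cu_{\leqslant0}$ and $\cu^{\geqslant0}=\{X\mid\cu(\cm,X[<0])=0\}$ form a $t$-structure on $\cu$, and $\cu^{\geqslant0}\subseteq\cu^{\fd}$.
\item[(CY5$'$)] $\cm/[\cp]$ is dualizing.
\end{itemize}
\end{Def}

\begin{Rem}
Conditions (CY1)--(CY4) are those of \cite[Definition 3.1]{Wu}. Condition (CY5) there requires a certain $t$-structure on $\ct$, and that $\cm$ be dualizing. It implies (CY5$'$) by Lemma~\ref{Lem:dualizing}, so our results cover every quadruple in the sense of \cite{Wu}. If $\cm$ has an additive generator, then (CY5$'$) follows from (CY1), even when $\cm$ is not Hom-finite.
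\end{Rem}

Fix such a quadruple. Its \emph{relative cluster category} is $\cc=\ct/\ct^{\fd}$, and we put
\[
\oc=\cu/\cu^{\fd}=\cc/\thick\cp .
\]
By (CY2) and (CY3), $\ct^{\fd}$ and $\thick\cp$ are orthogonal on both sides. Hence, for $X\in\ct$, $S\in\ct^{\fd}$ and $P\in\thick\cp$,
\begin{equation}\label{eq:orth}
\begin{aligned}
\ct(S,X)&=\cu(S,X),&\qquad\ct(X,S)&=\cu(X,S),\\
\ct(P,X)&=\cc(P,X),&\ct(X,P)&=\cc(X,P).
\end{aligned}
\end{equation}
The spaces in the first row are finite-dimensional, so (CY3) can be written as
\begin{equation}\label{eq:dual}
\ct(S,X)=\cu(S,X)\simeq D\cu(X,S[d+1]).
\end{equation}
This is natural for morphisms of $\ct$, and therefore for morphisms of $\cu$.

Let $X\to\sigma^{>n}X$ be the truncation in $\cu$ given by (CY4), with $\sigma^{>n}X$ chosen in $\ct^{\fd}$. By \eqref{eq:orth} it is a morphism of $\ct$. Complete it to a triangle in $\ct$
\begin{equation}\label{eq:trunc}
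\sigma^{\leqslant n}X\to X\to\sigma^{>n}X\to(\sigma^{\leqslant n}X)[1].
\end{equation}
Then $\sigma^{\leqslant n}X\in\cu_{\leqslant n}$, and $\sigma^{\leqslant n}X\simeq X$ in $\cc$. By \eqref{eq:orth}, $\ct(\sigma^{\leqslant n}X,(\sigma^{>m}Y)[i])=0$ for $m\geqslant n$ and $i\leqslant0$. So these triangles are functorial in $X$, and form an inverse system as $n$ decreases.

\subsection{Morphisms in the relative cluster category}

\begin{Prop}\label{Prop:sequence}
Let $(\ca,\oa)$ be either $(\ct,\cc)$ or $(\cu,\oc)$. For $X,Y\in\ca$ we have $\oa(X,Y)=\varinjlim_n\ca(\sigma^{\leqslant-n}X,Y)$, and there is an exact sequence, natural in $X$ and $Y$,
\[
D\cu(Y,X[d+1])\to\ca(X,Y)\to\oa(X,Y)\to D\cu(Y,X[d])\to\ca(X[-1],Y).
\]
\end{Prop}

\begin{proof}
Write $X_n=\sigma^{\leqslant-n}X$ and $S_n=\sigma^{>-n}X$. Since $X_n\in\cu_{\leqslant-n}$, Proposition~\ref{Prop:cot} gives, for each object $Z$,
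\begin{equation}\label{eq:vanish}
\cu(Z,X_n)=0\quad\text{for }n\gg0.
\end{equation}
By duality, for each $S\in\ct^{\fd}$ we get $\ca(X_n,S)=0$ for $n\gg0$. Consequently, if $X'\to X$ has its cone in $\ct^{\fd}$, then $X_n\to X$ factors through it for $n\gg0$. Likewise, a morphism $X_n\to Y$ which factors through $\ct^{\fd}$ vanishes on $X_m$ for $m\gg0$. These two facts say that $\varinjlim_n\ca(X_n,Y)\to\oa(X,Y)$ is surjective and injective.

Now take the direct limit of the exact sequences
\[
\ca(S_n,Y)\to\ca(X,Y)\to\ca(X_n,Y)\to\ca(S_n[-1],Y)\to\ca(X[-1],Y).
\]
For $j=0,1$, the natural map
\[
\ca(S_n[-j],Y)\simeq D\cu(Y,S_n[d+1-j])\longrightarrow D\cu(Y,X[d+1-j])
\]
is compatible with the transition maps, and is bijective for $n\gg0$ by \eqref{eq:vanish}.
\end{proof}

\begin{Cor}\label{Cor:hom}\leavevmode
\begin{itemize}
\item[(1)] If $X\in\cu_{\leqslant0}$ and $Y\in\cu_{\geqslant1-d}$, then $\ct(X,Y)\iso\cc(X,Y)$. In particular, $\cm$ embeds fully in $\cc$, and $\cc(\cm,\cm[i])=0$ for $1\leqslant i\leqslant d-1$.
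\item[(2)] The category $\oc$ is Hom-finite and $d$-Calabi--Yau.
\end{itemize}
\end{Cor}

\begin{proof}
(1) Both $X[d]$ and $X[d+1]$ lie in $\cu_{\leqslant-d}$, so the first and fourth terms of the sequence vanish.

(2) Take $\ca=\cu$. The sequence shows that $\oc$ is Hom-finite. Apply it to $X$ and $Y_n=\sigma^{\leqslant-n}Y$. For $n\gg0$ its second and fifth terms vanish by \eqref{eq:vanish}, so
\[
\oc(X,Y)\simeq\oc(X,Y_n)\simeq D\cu(Y_n,X[d]).
\]
By naturality these isomorphisms are compatible as $n$ grows. Hence
\[
\oc(X,Y)\simeq D\varinjlim\nolimits_n\cu(Y_n,X[d])=D\oc(Y,X[d]).
\]
This is natural for morphisms of $\cu$, and therefore for morphisms of its localization $\oc$.
\end{proof}

\subsection{The Higgs category of a Calabi--Yau quadruple}

\begin{Def}
The \emph{Higgs category} and the \emph{relative fundamental domain} are
\begin{align*}
\ch&=\{X\in\cc\mid\cc(\cp,X[>0])=0=\cc(X,\cp[>0])\},\\
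\cf&=\{X\in\cm*\cm[1]*\cdots*\cm[d-1]\subseteq\ct\mid\ct(X,\cp[>0])=0\}.
\end{align*}
\end{Def}

The category $\ch$ is extension closed in $\cc$, hence extriangulated. Objects $X\in\cf$ satisfy $\ct(\cp,X[>0])=0$, so the quotient functor maps $\cf$ into $\ch$ by \eqref{eq:orth}.

Truncation lets us move any object into $\cu_{\leqslant n}$ without changing it in $\cc$. The next lemma moves it in the other direction.

\begin{Lem}\label{Lem:shorten}
For $n\in\mathbb Z$, every $X\in\ct$ is isomorphic in $\cc$ to an object lying in $\cu_{\geqslant n}$.
\end{Lem}

\begin{proof}
By boundedness, shifting and induction, it suffices to pass from $X\in\cu_{\geqslant0}$ to an object of $\cu_{\geqslant1}$. We work in $\cu$, where $\cm$ is dualizing by (CY5$'$).

Choose a triangle $X^1\to X\to M^0\to X^1[1]$ with $M^0\in\cm$ and $X^1\in\cu_{\geqslant1}$. On $\cm$, the sequence $\cu(X^1[1],-)\to\cu(M^0,-)\to\cu(X,-)\to0$ is exact, and $X^1[1]$ has a left $\cm$-approximation. So the $\cm$-module $\cu(X,-)$ is finitely presented, and hence so is its dual. Thus there are $u\colon M_1\to M_0$ in $\cm$ and $\varphi\in D\cu(X,M_0)$ giving exact sequences
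\begin{equation}\label{eq:pres}
\cu(M,M_1)\xrightarrow{\ u\circ-\ }\cu(M,M_0)\xrightarrow{\ v\mapsto\varphi(v\circ-)\ }D\cu(X,M)\to0\qquad(M\in\cm).
\end{equation}
Let $L=\sigma^{>-1}\Cone(u)\in\ct^{\fd}$. As $\Cone(u)\in\cu_{\leqslant0}$, we have $\cu(\cm,L[i])=0$ for $i\neq0$. For $Z\in\cu_{\geqslant0}$ we have $\cu(Z,\cu_{\leqslant-1})=0$, so the sequence
\[
\cu(Z,M_1)\to\cu(Z,M_0)\to\cu(Z,L)\to0
\]
is exact. Taking $Z=X$, we see that $\varphi$ descends to a linear form $\psi$ on $\cu(X,L)$. Taking $Z=M$ and comparing with \eqref{eq:pres}, we see that $(v,f)\mapsto\psi(vf)$ is a perfect pairing $\cu(M,L)\times\cu(X,M)\to k$.

Let $g\in\ct(L[-d-1],X)$ correspond to $\psi$ under \eqref{eq:dual}, and consider
\[
g^*\colon\cu(X,M[i])\longrightarrow\cu(L[-d-1],M[i])\simeq D\cu(M,L[-i]).
\]
For $i=0$, naturality shows that this map is $f\mapsto\psi(-\circ f)$, so it is bijective. For $i>0$ both sides vanish, and for $i=-1$ the target vanishes. Hence the cone $X'$ of $g$ in $\ct$ satisfies $\cu(X',\cm[\geqslant0])=0$. So $X'\in\cu_{\geqslant1}$, and $X'\simeq X$ in $\cc$.
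\end{proof}

\begin{Prop}\label{Prop:window}
Let $0\leqslant a\leqslant d-1$. Every $X\in\ch$ is isomorphic in $\cc$ to an object of the subcategory $\cm[-a]*\cdots*\cm[d-1-a]$ of $\ct$. Moreover, the quotient functor induces an equivalence $\cf\iso\ch$.
\end{Prop}

\begin{proof}
Put $b=d-1-a\geqslant0$. By Lemma~\ref{Lem:shorten} we may assume that $X\in\cu_{\geqslant-b}$. Let $Y=\sigma^{\leqslant a}X$ and $S=\sigma^{>a}X$. For $i>b$ we have $d-i\leqslant a$, so
\[
\cu(S[-1],M[i])\simeq D\cu(M,S[d-i])=0\qquad(M\in\cm).
\]
Thus $S[-1]\in\cu_{\geqslant-b}$, and so $Y\in\cu_{\geqslant-b}\cap\cu_{\leqslant a}$.

Since $Y\simeq X$ in $\cc$, \eqref{eq:orth} gives $\ct(\cp,Y[>0])=0=\ct(Y,\cp[>0])$. By Lemma~\ref{Lem:quotient}, for $i>0$ we get $\ct(M,Y[i])=\cu(M,Y[i])$ and $\ct(Y,M[i])=\cu(Y,M[i])$. As $a,b\geqslant0$, it follows that
\[
Y\in\ct_{\geqslant-b}\cap\ct_{\leqslant a}=\cm[-a]*\cdots*\cm[b].
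\]
For $a=0$ we obtain $Y\in\cf$, so $\cf\to\ch$ is dense. It is fully faithful by Corollary~\ref{Cor:hom}(1).
\end{proof}

\begin{Thm}\label{Thm:main}
Let $(\ct,\ct^{\fd},\cm,\cp)$ be a $(d+1)$-Calabi--Yau quadruple.
\begin{itemize}
\item[(1)] The subcategory $\cm$ is $d$-cluster-tilting in $\ch$. That is, it is functorially finite in $\ch$, and the following are equivalent for $X\in\ch$:
\begin{itemize}
\item[(a)] $X\in\cm$;
\item[(b)] $\cc(X,\cm[i])=0$ for $1\leqslant i\leqslant d-1$;
\item[(c)] $\cc(\cm,X[i])=0$ for $1\leqslant i\leqslant d-1$.
\end{itemize}
\item[(2)] The category $\ch$ is a Krull--Schmidt Frobenius extriangulated category, and its projective-injective objects are those of $\cp$.
\item[(3)] The quotient functor $\cc\to\oc$ induces a triangle equivalence $\ch/[\cp]\iso\cu/\cu^{\fd}$, and this category is $d$-Calabi--Yau.
\end{itemize}
\end{Thm}

\begin{proof}
Since $\cm$ embeds fully in $\cc$, both $\cm$ and $\cp$ are closed under summands in $\cc$.

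(1) Let $X\in\ch$. Proposition~\ref{Prop:window}, for $a=0$ and for $a=d-1$, gives triangles in $\cc$
\[
M_0\to X\to X'\to M_0[1],\qquad X''\to X\to M^0\to X''[1]
\]
with $M_0,M^0\in\cm$, $X'\in\cm[1]*\cdots*\cm[d-1]$ and $X''\in\cm[1-d]*\cdots*\cm[-1]$. (For $d=1$, read $X'=X''=0$.) By Corollary~\ref{Cor:hom}(1), $\cc(\cm,X')=0=\cc(X'',\cm)$. So $M_0\to X$ and $X\to M^0$ are $\cm$-approximations. The same corollary shows that (a) implies (b) and (c). Under (b) the map $X\to X'$ vanishes, so $X$ is a summand of $M_0$. Under (c) the map $X''\to X$ vanishes, so $X$ is a summand of $M^0$.

(2) The subcategory $\cf$ is closed under summands in $\ct$ by Proposition~\ref{Prop:cot}, so $\ch\simeq\cf$ is Krull--Schmidt. Objects of $\cp$ are projective and injective by the definition of $\ch$. By (1) and (CY1), each $X\in\ch$ has a right $\cp$-approximation. Complete it to a triangle
\[
Y\to P\to X\to Y[1].
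\]
The approximation property gives $\cc(\cp,Y[1])=0$. The long exact sequences give $\cc(\cp,Y[>1])=0$ and $\cc(Y,\cp[>0])=0$. So $Y\in\ch$, and $P\to X$ is a deflation. Thus $\ch$ has enough projectives, and each projective is a summand of an object of $\cp$. The dual argument, with left approximations, applies to injectives.

(3) By Lemma~\ref{Lem:quotient}, applied to $\cp\subseteq\cc$, the functor $\ch/[\cp]\to\oc$ is fully faithful. The suspension of $\ch/[\cp]$ is defined by triangles $X\to P\to\Sigma X\xrightarrow{\delta_X}X[1]$ with $P\in\cp$. A conflation $X\to Y\to Z$ with connecting morphism $\delta$ gives the triangle whose third map $c\colon Z\to\Sigma X$ satisfies $\delta_Xc=\delta$. Since $\delta_X$ is natural and becomes invertible in $\oc$, our functor is a triangle functor. Its essential image is therefore a triangulated subcategory containing $\cm$, which is all of $\oc$ by Proposition~\ref{Prop:cot}. The last assertion is Corollary~\ref{Cor:hom}(2).
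\end{proof}

\section{Freezing and reduction of Higgs categories}

Let $\cq=\add\cq$ be a functorially finite subcategory of $\cm$. Put
\[
\cv=\ct/\thick\cq,\qquad\cv^{\fd}=\{S\in\ct^{\fd}\mid\ct(\thick\cq,S)=0\},\qquad\cc_{\cq}=\cv/\cv^{\fd}.
\]
The \emph{silting reduction} of the quadruple is $(\cv,\cv^{\fd},\cm,\cp)$, and its Higgs category is
\[
\ch_{\cq}=\{X\in\cc_{\cq}\mid\cc_{\cq}(\cp,X[>0])=0=\cc_{\cq}(X,\cp[>0])\}.
\]
The \emph{Calabi--Yau reduction} of $\ch$ is $\ch'_{\cq}/[\cq]$, where
\[
\ch'_{\cq}=\{X\in\ch\mid\cc(X,\cq[i])=0\text{ for }1\leqslant i\leqslant d-1\}.
\]
We compare them through a third quadruple. Let $\cR=\add(\cp\cup\cq)$ and $\cw=\ct/\thick\cR$.

\begin{Prop}\label{Prop:freezing}
The quadruple $(\ct,\cv^{\fd},\cm,\cR)$ is $(d+1)$-Calabi--Yau.
\end{Prop}

\begin{proof}
Direct sums of approximations show that $\cR$ is functorially finite in $\cm$. Conditions (CY2) and (CY3) are immediate, and (CY5$'$) follows from Lemma~\ref{Lem:dualizing}. It remains to prove that $\cw$ is Hom-finite and satisfies (CY4).

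Let $\cy=\{X\in\ct\mid\ct(\cR,X[>0])=0\}$. For $X\in\cy$, consider the triangle \eqref{eq:trunc} for $n=0$, written $X'\to X\to S\to X'[1]$. We claim that
\begin{equation}\label{eq:freeze}
X'\in\ct_{\leqslant0},\qquad\ct(\cm,S[\leqslant0])=0,\qquad S\in\cv^{\fd}.
\end{equation}
By (CY2), $\ct(\cp,X'[>0])=0$. So Lemma~\ref{Lem:quotient} gives $\ct(\cm,X'[i])=\cu(\cm,X'[i])=0$ for $i>0$, which is the first assertion. The second follows from \eqref{eq:orth}. For $i>0$, the space $\ct(\cq,S[i])$ lies between $\ct(\cq,X[i])=0$ and $\ct(\cq,X'[i+1])=0$. Together with the second assertion, this gives the third.

By \eqref{eq:freeze}, $X'$ has a right $\cm$-approximation, and composing with $X'\to X$ gives one of $X$. Hence $X$ has a right $\cR$-approximation. Its cocone lies in $\cy$ and is isomorphic to $X[-1]$ in $\cw$. Since every object of $\ct$ has a positive shift in $\cy$, every object of $\cw$ is isomorphic to some $X\in\cy$.

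For such $X$ and $M\in\cm$, Lemma~\ref{Lem:quotient} shows that $\cw(M,X)$ is a quotient of $\cu(M,X)$. As $\cw=\thick\cm$, the category $\cw$ is Hom-finite. Next, $\cw(-,S)=\ct(-,S)$ because $S\in\cv^{\fd}$. So \eqref{eq:freeze} gives $X\in\cw_{\leqslant0}*\cw^{\geqslant1}$, where $\cw^{\geqslant1}=\{Y\mid\cw(\cm,Y[\leqslant0])=0\}$. Also $\cw(\cw_{\leqslant0},\cw^{\geqslant1})=0$ by Proposition~\ref{Prop:cot}. We thus have a $t$-structure, and if $X\in\cw^{\geqslant1}$, then $X\simeq S\in\cv^{\fd}$ in $\cw$.
\end{proof}

Let $\cc^{\sharp}=\ct/\cv^{\fd}$, $\ch^{\sharp}$ and $\cf^{\sharp}$ be the relative cluster category, the Higgs category and the fundamental domain of this quadruple. We have quotient functors
\[
\cc\longleftarrow\cc^{\sharp}\longrightarrow\cc^{\sharp}/\thick\cq=\cc_{\cq}.
\]
For $X,Y\in\ch'_{\cq}$, put
\[
\mathbb E'(X,Y)=\{\delta\in\cc(X,Y[1])\mid\delta f=0\text{ for all }f\colon Q\to X\text{ with }Q\in\cq\}.
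\]
If $d\geqslant2$ or $\cq\subseteq\cp$, then $\mathbb E'(X,Y)=\cc(X,Y[1])$, as in \cite{Wu}. This is clear if $\cq\subseteq\cp$. If $d\geqslant2$, then Lemma~\ref{Lem:quotient} and Corollary~\ref{Cor:hom}(2) give $\cc(Q,Y[1])\simeq D\cc(Y,Q[d-1])=0$ for $Q\in\cq$.

\begin{Thm}\label{Thm:reduction}\leavevmode
\begin{itemize}
\item[(1)] The functor $\cc^{\sharp}\to\cc$ induces an equivalence $\ch^{\sharp}\iso\ch'_{\cq}$ and bijections $\cc^{\sharp}(X,Y[1])\iso\mathbb E'(X,Y)$. Hence $(\ch'_{\cq},\mathbb E')$ is a Frobenius extriangulated category with projective-injectives $\cR$.
\item[(2)] The functor $\cc^{\sharp}\to\cc_{\cq}$ induces an equivalence of extriangulated categories $\ch^{\sharp}/[\cq]\iso\ch_{\cq}$.
\end{itemize}
Consequently, $\ch'_{\cq}/[\cq]\simeq\ch_{\cq}$ as Frobenius extriangulated categories.
\end{Thm}

\begin{proof}
(1) Let $X\in\cf$. Then $\ct(X,\cq[i])=0$ for $i\geqslant d$, and $\ct(X,\cq[i])=\cc(X,\cq[i])$ for $i\leqslant d-1$ by Corollary~\ref{Cor:hom}(1). So $X\in\cf^{\sharp}$ if and only if $X\in\ch'_{\cq}$. By Proposition~\ref{Prop:window} for the two quadruples, $\cf^{\sharp}\to\ch'_{\cq}$ and $\cf^{\sharp}\to\ch^{\sharp}$ are equivalences. Hence so is $\ch^{\sharp}\to\ch'_{\cq}$.

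For $X,Y\in\ch^{\sharp}$, Theorem~\ref{Thm:main} provides a conflation $X_1\to R\to X$ in $\ch^{\sharp}$, where $R\to X$ is a right $\cR$-approximation. It gives a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
\cc^{\sharp}(R,Y)\ar[r]\ar[d,"\wr"]&\cc^{\sharp}(X_1,Y)\ar[r]\ar[d,"\wr"]&\cc^{\sharp}(X,Y[1])\ar[r]\ar[d]&0\ar[d]\\
\cc(R,Y)\ar[r]&\cc(X_1,Y)\ar[r]&\cc(X,Y[1])\ar[r]&\cc(R,Y[1]).
\end{tikzcd}
\]
So $\cc^{\sharp}(X,Y[1])$ maps bijectively onto the kernel of the last map. This kernel is $\mathbb E'(X,Y)$, because $\cc(\cp,Y[1])=0$. The final assertion of (1) is Theorem~\ref{Thm:main}(2) for $\ch^{\sharp}$.

(2) Lemma~\ref{Lem:quotient}, applied to $\cq\subseteq\cc^{\sharp}$, gives for $X,Y\in\ch^{\sharp}$
\[
\cc_{\cq}(X,Y)=\cc^{\sharp}(X,Y)/[\cq],\qquad\cc_{\cq}(X,Y[i])=\cc^{\sharp}(X,Y[i])\quad(i>0).
\]
Thus $\cp$ is presilting in $\cc_{\cq}$, and we get an exact functor $\ch^{\sharp}/[\cq]\to\ch_{\cq}$ which is fully faithful and bijective on extension groups. Its essential image is closed under summands, since $\ch^{\sharp}$ is Krull--Schmidt.

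Let $Y\in\ch_{\cq}$. By Theorem~\ref{Thm:main}(3), $Y$ is isomorphic in $\cc^{\sharp}/\thick\cR=\cc_{\cq}/\thick\cp$ to some $X\in\ch^{\sharp}$. By Lemma~\ref{Lem:quotient}, applied to $\cp\subseteq\cc_{\cq}$, the objects $X$ and $Y$ are isomorphic in $\ch_{\cq}/[\cp]$. So $Y$ is a summand of $X\oplus P$ for some $P\in\cp$, and it lies in the essential image.
\end{proof}

\begin{Rem}
For $d=1$ and $\cq\not\subseteq\cp$, the reduction theorem must be stated with $\mathbb E'$ rather than with the structure inherited from $\cc$. Indeed, if $Q\in\cq$ is not in $\cp$, then $\cc(Q,Q[1])\simeq D\oc(Q,Q)\neq0$. So the inherited extension groups do not descend to $\ch'_{\cq}/[\cq]$.
\end{Rem}

\begin{Rem}
We did not need the fact that the silting reduction of a quadruple in the sense of \cite{Wu} is again one \cite[Theorem 3.10]{Wu}. It can be recovered as follows. We have $\cv/\thick\cp=\cw$, and morphisms to or from $\cv^{\fd}$ are the same in $\ct$, $\cv$ and $\cw$. So Proposition~\ref{Prop:freezing} and Lemma~\ref{Lem:dualizing} give every condition except the Krull--Schmidt property of $\cv$; the $t$-structure on $\cv$ is lifted from $\cw$ as in \eqref{eq:trunc}.

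The category $\cv$ is idempotent complete because its silting subcategory $\cm$ is \cite[Theorem 2.9]{IY18}. It therefore suffices to show that each $\End_{\cv}(X)$ has a nilpotent ideal of finite codimension. In \cite{Wu} the category $\cm$ is Hom-finite, so this holds for its shifts. In general, take a triangle $M[a]\to X\to X'\to M[a+1]$ with $M\in\cm$ and $X'\in\cm[a+1]*\cdots*\cm[b]$. The endomorphism algebra of this triangle surjects onto $\End_{\cv}(X)$, and maps to $\End_{\cv}(M[a])\times\End_{\cv}(X')$ with kernel of square zero. Induction on $b-a$ finishes the argument.
\end{Rem}

Finally, suppose that $\ct=H^0(\ct_{dg})$ for a small pretriangulated dg category $\ct_{dg}$. Give the Verdier quotients their Drinfeld enhancements, and the subcategories the induced ones. We use two results of Chen on a small connective exact dg category $\ca$.
\begin{itemize}
\item[(C1)] \cite[Theorem A and Section 3]{Chen} There is a universal exact morphism from $\ca$ to a pretriangulated dg category $\cd^b_{dg}(\ca)$, which is generated by its image. It identifies $\ca$, as an exact dg category, with $\tau_{\leqslant0}$ of an extension-closed subcategory. Morphisms $X\to Y[i]$ for $i>0$ are the higher extensions in $H^0\ca$, so they vanish for projective $X$.
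\item[(C2)] \cite[Theorem B]{Chen} If $\cq$ consists of projective-injectives, the dg quotient $\ca/\cq$ has an induced exact structure, and $\cd^b_{dg}(\ca/\cq)\simeq\cd^b_{dg}(\ca)/\thick_{dg}\cq$.
\end{itemize}
We obtain \cite[Theorems 4.15 and 4.16]{Wu}, together with a description of the derived category which occurs in them.

\begin{Cor}\label{Cor:dg}
Assume that $d\geqslant2$ or $\cq\subseteq\cp$, and let $\ca=\tau_{\leqslant0}\ch'_{\cq,dg}$. There are quasi-equivalences
\[
\cd^b_{dg}(\ca)\simeq\cc^{\sharp}_{dg},\qquad
\cd^b_{dg}(\ca)/\thick_{dg}\cq\simeq\cc_{\cq,dg},\qquad
\ca/\cq\simeq\tau_{\leqslant0}\ch_{\cq,dg},
\]
the last being an equivalence of exact dg categories.
\end{Cor}

\begin{proof}
For $X,Y\in\cf^{\sharp}$ and $i\leqslant0$, the morphisms $X\to Y[i]$ are the same in $\ct$, $\cc^{\sharp}$ and $\cc$, by Corollary~\ref{Cor:hom}(1) for the two quadruples. With Theorem~\ref{Thm:reduction}(1), this shows that $\tau_{\leqslant0}\ch^{\sharp}_{dg}\to\ca$ is an equivalence of exact dg categories.

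By (C1) we get a morphism $\cd^b_{dg}(\ca)\to\cc^{\sharp}_{dg}$. It is bijective on morphisms $X\to Y[i]$ for $X,Y\in\ca$ and $i\leqslant0$. For $i>0$, choose a conflation $X_1\to R\to X$ with $R\in\cR$. In both categories, the space of morphisms $X\to Y[i]$ is the cokernel of
\[
\operatorname{Hom}(R,Y[i-1])\to\operatorname{Hom}(X_1,Y[i-1]).
\]
So bijectivity holds for all $i$ by induction. As $\ca$ generates both triangulated categories, we have the first quasi-equivalence. Taking the quotient by $\thick\cq$ gives the second.

By (C2) and (C1), $\ca/\cq$ is then identified with $\tau_{\leqslant0}$ of its essential image in $\cc_{\cq,dg}$. This image is $\ch_{\cq,dg}$ by Theorem~\ref{Thm:reduction}(2).
\end{proof}

\end{document}
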